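# DECAY OF MAGNETOCONDUCTANCE HARMONICS IN CHAINS OF RINGS OF ARBITRARY SPACING WITH ELECTRON-ELECTRON DECOHERENCE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat weak localization in a long periodic chain of metallic rings, with decoherence due to electron-electron interaction, without decoupling winding from decoherence. At any temperature and any spacing, the high harmonics of the magnetoconductance decay as a pure exponential whose rate obeys a minimum principle. For small rings this rate is given by one function of the spacing. It joins the $T^{1/3}$ law of attached rings to the $T^{1/6}$ law of distant rings, and we approximate it with a guaranteed error below 5%. The accepted result for distant rings must be corrected: the constant 1.421 becomes a number between 1.259 and 1.287, and the power-law prefactor is absent.

## 1 Introduction

The weak localization (WL) correction to the conductance of an array of rings oscillates with the flux $\phi$ per ring [1]. We write $\Delta g(\theta)=\sum_n\Delta g_n\,e^{in\theta}$ with $\theta=4\pi\phi/\phi_0$. The decay of these Al'tshuler-Aronov-Spivak (AAS) harmonics is a standard probe of phase coherence.

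At low temperature, coherence is limited by electron-electron interaction. In the model of Al'tshuler, Aronov & Khmel'nitskii (AAK) [2], its strength is set by the Nyquist length $L_N\propto T^{-1/3}$, and the damping is a functional of the whole trajectory. The resulting path integral has been solved exactly for the wire [2] and the isolated ring [4]. For a perimeter $L\gg L_N$ the harmonics decay at the rate $\theta_{\rm LM}=\frac\pi8(L/L_N)^{3/2}$ [3,4]. The role of the leads in that regime is discussed in Ref. [7], and the noise in general networks in Ref. [8].

For a chain of $N_r$ small rings, $L\ll L_N$, joined by wires of length $b$, Texier and Montambaux [4,5] give two laws at large $n$ (see also Ref. [6]):

$$\Delta g_n\propto e^{-\kappa_3|n|L/L_N}\qquad\text{for } b=0,\tag{1}$$

$$\Delta g_n\sim-\frac{L^{1/2}L_N^{3/2}}{N_rb^2}\Big(\frac{n^2L}{L_N}\Big)^{7/12}e^{-\kappa_2|n|\sqrt{L/L_N}}\qquad\text{for } b\gg L_N .\tag{2}$$

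Here $\kappa_3=2^{-1/3}|u_1|^{1/2}\simeq0.801$ and $\kappa_2=\sqrt2|u_1|^{1/4}\simeq1.421$, where $u_1\simeq-1.01879$ is the first zero of ${\rm Ai}'$.

Eq. (2) combines the winding distribution of a connected ring [10] with the decoherence function of a bare wire [11]. The two are correlated, however: a trajectory with a large winding stays near the ring, and so it dephases less than in a wire. To our knowledge this correlation has not been treated, and no result covers $b\sim L_N$.

The purpose of this paper is to settle both points within the AAK model. Section 2 gives the form of the high harmonics for all $L$, $b$ and $T$. Section 3 reduces the case of small rings to one scaling function. Section 4 bounds that function, which confirms eq. (1) and replaces eq. (2) by eq. (20).

## 2 Harmonics of a chain of rings at arbitrary temperature

**The model.–** Each ring has two arms of length $L/2$. Resistances are measured as lengths of wire, so one cell has resistance $a=b+L/4$. We denote by $\mathcal R(x,x')$ the resistance between two points. We take $N_r\to\infty$ first and set the diffusion constant to 1. The WL correction is [2,6,9]

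$$\Delta g(\theta)=-\frac{2}{N_ra^2}\int_{\rm cell}\!dx\,\omega(x)\int_0^\infty\! dt\int_{x(0)=x}^{x(t)=x}\!\mathcal Dx\;e^{\,i\theta\mathcal N-\int_0^t d\tau\,[\dot x^2/4+\mathcal R(x(\tau),x(t-\tau))/L_N^3]}.\tag{3}$$

Here $\mathcal N$ is the number of fluxes enclosed. The weight is $\omega=1$ in the wires and $\omega=1/4$ in the rings.

As in Refs. [2,7], we fold the loop into two paths, $x_1(\tau)=x(\tau)$ and $x_2(\tau)=x(t-\tau)$ for $\tau\le t/2$. This gives

$$\Delta g(\theta)=-\frac{4}{N_ra^2}\langle\delta_\omega|H(\theta)^{-1}|\delta_1\rangle,\qquad H(\theta)=-(\nabla-i\theta\mathbf A)^2+U,\tag{4}$$

where

- $U=2\mathcal R(x_1,x_2)/L_N^3$;
- $\mathbf A=(A(x_1),-A(x_2))$, with $A=1/L$ along the oriented rings and $A=0$ in the wires;
- $\langle\delta_\omega|\psi\rangle=\int_{\rm cell}\omega(x)\psi(x,x)\,dx$, and $\delta_1$ is the same functional with weight 1.

Wave functions are invariant under a joint translation of the two particles by one cell, and integrals run over one period of this translation. Since $U$ grows with the distance between the particles, $H(\theta)$ has a compact resolvent. Hence $\Delta g(\theta)$ is meromorphic and $2\pi$-periodic.

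For real $\psi$ we define

$$Q[\psi]=\int\big(|\nabla\psi|^2+U\psi^2\big),\qquad B[\psi]=\int|\mathbf A|^2\psi^2,\qquad \Sigma[\psi]=\inf_\xi\int\psi^2|\mathbf A-\nabla\xi|^2,$$

where $\xi$ is single valued. The result of this section is that, for all $L$, $b$ and $T$,

$$\boxed{\;\Delta g_n=-\mathcal A\,e^{-|n|\theta_*}\big[1+O(e^{-\eta|n|})\big],\qquad\theta_*^2=\min_\psi\frac{Q[\psi]}{\Sigma[\psi]}\;}\tag{5}$$

with constants $\mathcal A>0$ and $\eta>0$.

**Imaginary flux.–** For $\theta=\pm i\vartheta$ all paths have a positive weight. By the Perron-Frobenius theorem, the two mutually transposed operators $H(\pm i\vartheta)$ have a common simple real lowest eigenvalue $E(\vartheta)$, with positive eigenfunctions $\psi_\pm$.

Multiply the eigenvalue equations by $\psi^2/\psi_\pm$ and integrate, first for $\psi$ of compact support and then by density. With $\mathbf v_\pm=-\nabla\ln\psi_\pm\mp\vartheta\mathbf A$, one gets

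$$Q[\psi]-E\int\psi^2=\int|\nabla\psi+\mathbf v_\pm\psi|^2 .$$

Set $\rho=\sqrt{\psi_+\psi_-}$ and $\xi_*=\frac1{2\vartheta}\ln(\psi_-/\psi_+)$. The average of the two identities is

$$Q[\psi]-E\int\psi^2=\int|\nabla\psi-\psi\nabla\ln\rho|^2+\vartheta^2\int\psi^2|\mathbf A-\nabla\xi_*|^2\;\ge\;\vartheta^2\,\Sigma[\psi].$$

Equality holds for $\psi=\rho$. Indeed $\rho^2(\mathbf A-\nabla\xi_*)$ is proportional to the conserved Wronskian current of $\psi_+$ and $\psi_-$, so $\xi_*$ realizes the infimum in $\Sigma[\rho]$. Therefore

$$E(\vartheta)=\min_\psi\frac{Q[\psi]-\vartheta^2\Sigma[\psi]}{\int\psi^2}.\tag{6}$$

This is a minimum principle of the Donsker-Varadhan-Holland type [12].

By eq. (6), $E$ is a concave decreasing function of $\vartheta^2$, with $E(0)>0$. It tends to $-\infty$ because $\mathbf A$ is not a gradient. It thus has one positive zero, which is simple and is the $\theta_*$ of eq. (5).

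**The nearest pole.–** Suppose that $H(\theta)\psi=0$ with $\psi\neq0$, $\theta=\theta'+i\vartheta$ and $0\le\vartheta\le\theta_*$. The triangle inequality, applied to the sum over paths, gives $|\psi|\le e^{-sH(i\vartheta)}|\psi|$ for $s>0$. Integrating against $\psi_-$ yields $E(\vartheta)\le0$, so $\vartheta=\theta_*$.

If $\theta'\notin2\pi\mathbb Z$, the triangle inequality is strict, because paths with the same end points can differ by one winding. This would give $E(\theta_*)<0$, which is impossible.

Hence, modulo $2\pi$, the only poles of $\Delta g$ in a strip slightly wider than $|{\rm Im}\,\theta|\le\theta_*$ are the simple poles $\pm i\theta_*$. Shifting the contour of the Fourier integral gives eq. (5), with

$$\mathcal A=\frac4{N_ra^2}\,\frac{\langle\delta_\omega|\psi_+\rangle\langle\psi_-|\delta_1\rangle}{|E'(\theta_*)|\,\langle\psi_-|\psi_+\rangle}>0 .$$

**Temperature dependence.–** By eq. (5), $\theta_*^2$ is a minimum of increasing affine functions of $T$ with non-negative intercepts. It is therefore increasing and concave, and $\theta_*$ never grows faster than $T^{1/2}$. Moreover,

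$$\theta_*\ge\theta_{\rm LM}\qquad\text{for all }L,\ b,\ T.\tag{7}$$

To prove this, project both particles onto their nearest points of ring $j$. Let $r_j\in[0,L]$ be the oriented distance between the projections. Then $\mathbf A=\sum_j\nabla r_j/L$, and by series addition $\mathcal R\ge\sum_jr_j(L-r_j)/L$.

Let $h(r)=8\sqrt{r(L-r)}/(\pi L^2)$, whose integral over $[0,L]$ is 1. Choose $\xi=\sum_j\int_0^{r_j}(1/L-h)$. This function is single valued, and only rings containing a particle contribute to it. We obtain

$$|\mathbf A-\nabla\xi|^2\le2\sum_jh(r_j)^2\le U/\theta_{\rm LM}^2 .$$

Thus $\Sigma\le Q/\theta_{\rm LM}^2$, which is eq. (7).

## 3 Small rings: a single scaling function

Consider two particles on a line, with $r=x_1-x_2$, in a comb of period $\beta$. Define

$$Q_0[\psi]=\int\big(|\nabla\psi|^2+2|r|\psi^2\big),\qquad B_0[\psi]=\int\psi^2\sum_{j\in\mathbb Z}\big[\delta(x_1-j\beta)+\delta(x_2-j\beta)\big],$$

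$$\lambda(\beta)=\kappa(\beta)^2=\min_\psi\,Q_0[\psi]/B_0[\psi].\tag{8}$$

Integrals again run over one period of the joint translation. For $\beta=\infty$ only the well $j=0$ is kept, and integrals run over the plane.

The form $B_0$ is compact relative to $Q_0$. This includes $\beta=\infty$, because the potential grows along the two lines $x_1=0$ and $x_2=0$.

We now show that, as $L/L_N\to0$ and uniformly in $b\ge0$,

$$\boxed{\;\theta_*=\sqrt{L/\ell}\;\kappa(a/\ell)\,[1+o(1)],\qquad\ell=L_N\Big(\frac{a}{b+L}\Big)^{1/3}\;}\tag{9}$$

**Reduction to a symmetric problem.–** Let $\theta_0^2=\min Q/B$. The choice $\xi=0$ gives $\Sigma\le B$.

For the converse, fix one particle and move the other along a ring. The function $\psi\,e^{i\pi\int^x(1/L-\xi')}$ is antiperiodic, so its kinetic energy is at least $(\pi/L)^2\oint\psi^2$ (compare Ref. [13]):

$$\oint\big[\psi'^2+\pi^2\psi^2(1/L-\xi')^2\big]\ge(\pi/L)^2\oint\psi^2 .$$

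Summing over rings and over the two particles gives $\Sigma\ge B-Q/\pi^2$. Therefore

$$\theta_0^{-2}-\pi^{-2}\le\theta_*^{-2}\le\theta_0^{-2}.\tag{10}$$

We shall find $\theta_0^2=O(L/L_N)$, so it is enough to compute $\theta_0$.

Introduce the coordinate $X$, with $dX=dx$ in the wires and $dX=dx/2$ in the arms. It has period $a$. A ring of resistance $d(L-d)/L$ between points a distance $d$ apart, added in series with the rest of the chain, gives

$$|X_1-X_2|\le\mathcal R\le|X_1-X_2|+L/4 .$$

If $\mathcal R$ is replaced by $|X_1-X_2|$, the positive minimizer is even under the exchange of the arms of any ring, for either particle. It then depends on $X_1$ and $X_2$ only, and

$$Q=\int dX_1dX_2\Big[m_2(\partial_1\psi)^2+m_1(\partial_2\psi)^2+\frac{2m_1m_2}{L_N^3}|X_1-X_2|\,\psi^2\Big],$$

$$L\,B=\int dX_1dX_2\,(\gamma_1m_2+m_1\gamma_2)\,\psi^2.\tag{11}$$

Here $m_1=m(X_1)$, and so on, with $(m,\gamma)=(1,0)$ in the wires and $(4,4/L)$ in the rings.

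Since $1\le m\le4$, we have $Q\ge{\rm const}\,L_N^{-2}\int\psi^2$ uniformly in $b$. The replacement of $\mathcal R$ thus changes $Q$ only by a relative amount $O(L/L_N)$.

Any sequence of chains with $L/L_N\to0$ has a subsequence on which $a/L_N$ converges in $[0,\infty]$. It therefore suffices to treat the two following cases.

**Close rings: $a/L_N\to0$.–** The mean values of $m$ and $a\gamma$ are $\bar m=(b+L)/a$ and 1. The differences $m-\bar m$ and $a\gamma-1$ are derivatives of periodic functions of size $O(a)$. After one integration by parts they contribute a relative $O(a/L_N)$.

For the upper bound, take $\psi={\rm Ai}(|X_1-X_2|/\ell+u_1)$. This gives $Q/(LB)\simeq|u_1|a/\ell^2$.

For the lower bound, fix $X_2$ and cap $|X_1-X_2|$ at $KL_N$. Integrate by parts in $X_1$, let $a/L_N\to0$, and then let $K\to\infty$. The lowest eigenvalue of $-\partial_X^2+|X|/\ell^3$ is $|u_1|/\ell^2$, so

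$$\int dX_1\Big[(\partial_1\psi)^2+\frac{m_1|X_1-X_2|}{L_N^3}\psi^2\Big]\ge[1-o(1)]\,\frac{|u_1|a}{\ell^2}\int dX_1\,\gamma_1\psi^2 .$$

Multiply by $m_2$, integrate over $X_2$, and add the same inequality with $1\leftrightarrow2$. This gives the matching bound.

The same argument applied to the comb shows that $\lambda(\beta)\simeq|u_1|\beta$ as $\beta\to0$. Eq. (9) follows in this case, and reads

$$\theta_*\simeq|u_1|^{1/2}\,\frac{L^{1/2}(b+L)^{1/3}(b+L/4)^{1/6}}{L_N}\qquad\text{for }L,\,b\ll L_N.\tag{12}$$

For $b=0$ we recover eq. (1).

**Separated rings: $a/L_N$ bounded away from 0.–** Set $L_N=1$. Then $\ell\to1$, and $Q\ge Q_0$ with $\beta=a$. The form $LB$ differs from $B_0$ in two ways.

- Each delta function is spread over a width $L/4$. Since $\|\psi(X,\cdot)-\psi(X',\cdot)\|\le|X-X'|^{1/2}\|\partial_1\psi\|$, this costs $O(L^{1/2})Q_0$.
- There is an extra weight $24/L$ on squares of side $L/4$. By Hölder's inequality and the two-dimensional embedding $H^1\subset L^8$, this also costs $O(L^{1/2})Q_0$.

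Hence $\theta_0^2\ge[1-o(1)]\,L\,\lambda(a)$. A smooth trial function close to the minimizer of eq. (8) gives the reverse inequality, because $Q\to Q_0$ on such a function. If $a\to\infty$, we use a compactly supported function for one well, repeated periodically.

It remains to check that $\lambda(\beta)\to\lambda(\infty)$. The same repeated trial function gives the upper bound. For the lower bound, use a smooth partition of unity on the scale $\beta$. One piece surrounds each point $(j\beta,j\beta)$ and meets only the lines of well $j$. The remaining piece lies in $|r|>\beta/8$, where the potential exceeds the binding energy of the comb. The localization error is $O(\beta^{-2})Q_0$. This completes the derivation of eq. (9).

**Shape and amplitude of the oscillations.–** Let $L\to0$ at fixed $a$ and $L_N$, with $\theta=z\sqrt{L/L_N}$. The form of $H(\theta)$ is $Q+\theta^2B+\theta C$. A Fourier expansion on each ring gives $|C|\le Q/\pi$, so the last term vanishes in the limit. Components odd in the arms have an energy of at least $(2\pi/L)^2$ and drop out.

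On even functions, $Q\ge Q_0$, and $Q\to Q_0$ on smooth functions, so $Q^{-1}\to Q_0^{-1}$ strongly. Relative to $Q_0$, we have $LB\to B_0$ and $\delta_\omega,\delta_1\to\delta(r)$ in norm. Since $B_0$ is compact, the matrix element in eq. (4) tends to that of $(Q_0+z^2B_0)^{-1}$, locally uniformly in complex $z$ away from the poles.

Let $Q_0\Psi_j=\lambda_jB_0\Psi_j$, with $B_0[\Psi_j]=1$ and $\lambda=\lambda_1<\lambda_2\le\dots$. The solution of $(-\Delta+2|r|)G=\delta(r)$ is

$$G={\rm Ai}(|r|)/(4|{\rm Ai}'(0)|).$$

Because $\int_0^\infty{\rm Ai}^2={\rm Ai}'(0)^2$, it satisfies $B_0[G]=1/4$. Expanding the resolvent on the $\Psi_j$ gives

$$\Delta g(\theta)-\Delta g(0)\simeq\frac{L_N^2}{N_rb^2}\sum_jc_j\,\frac{\lambda_jz^2}{\lambda_j+z^2},\qquad c_j=4B_0(G,\Psi_j)^2,\qquad\sum_jc_j=1.\tag{13}$$

The residue at $z=i\kappa$ converges as well, so

$$\mathcal A\simeq\frac{c_1\kappa^3}{2}\,\frac{L^{1/2}L_N^{3/2}}{N_rb^2}.\tag{14}$$

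The partition of unity used above also shows that $\Psi_1$, and hence $c_1$, tend to their single-well values as $\beta\to\infty$.

## 4 From attached rings to distant rings

**Monotonicity.–** We first show that

$$\lambda(\beta)\ \text{is non-decreasing},\qquad\lambda(\beta)/\beta\ \text{is non-increasing}.\tag{15}$$

Let $y(\tau)$ be a Brownian bridge of duration $t$, and let $x$ be uniform on $[0,\beta]$. For a coupling $\mu>0$, consider

$$Z(t)=\Big\langle e^{-\int_0^t|y(\tau)-y(t-\tau)|d\tau}\;e^{\,\mu\int_0^t\sum_j\delta(x+y(\tau)-j\beta)\,d\tau}\Big\rangle .$$

After folding, its exponential decay rate is half the lowest eigenvalue of $Q_0-\mu B_0$. This rate vanishes at $\mu=\lambda(\beta)$.

Approximate the first integral by a Riemann sum. Each factor $e^{-\epsilon|w|}$ is a positive superposition of centred Gaussians in $w$. The weighted law of $y$ is then a positive superposition of centred Gaussian laws.

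For one such law, expand in $\mu$ and average over $x$. At times $\tau_1,\dots,\tau_N$, the term of order $N$ is

$$\frac{\mu^N}{\beta}\sum_{\mathbf j\in\mathbb Z^{N-1}}\mathcal P(\beta\mathbf j)=\Big(\frac\mu\beta\Big)^N\sum_{\mathbf j\in\mathbb Z^{N-1}}\hat{\mathcal P}(2\pi\mathbf j/\beta).$$

Here $\mathcal P$ is the centred Gaussian density of the differences $y(\tau_i)-y(\tau_1)$, and the equality is Poisson's formula.

Both $\mathcal P$ and $\hat{\mathcal P}$ are positive and decrease along rays. So $Z$ decreases with $\beta$ at fixed $\mu$, and increases with $\beta$ at fixed $\mu/\beta$. By dominated convergence this survives the limit of the Riemann sums, which proves (15).

Since $\ell\propto T^{-1/3}$, the local temperature exponent of the scaling law (9) always lies between $1/6$ and $1/3$.

**Comparison with exponential damping.–** We use the following property of the Fourier transform. The integral $\int|x|\psi^2$ is proportional to $\iint|\hat\psi(p)-\hat\psi(p')|^2/(p-p')^2$. Replacing $\hat\psi$ by $|\hat\psi|$ therefore cannot increase $\int(\psi'^2+|x|\psi^2)$, and it preserves the norm. In particular, the ground state $\chi(r)={\rm Ai}(|r|+u_1)$ has $\hat\chi\ge0$.

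Let $k_0=|u_1|^{1/2}$ and $\lambda_0=2k_0\tanh(k_0\beta/2)$. Let $f$ be the periodic extension of $\cosh k_0(x-\beta/2)$ from $[0,\beta]$. It is the ground state of one particle in an attractive comb of strength $\lambda_0$, with energy $-k_0^2$.

For the trial function $\psi=f(x_1)f(x_2)\chi(r)$,

$$Q_0-\lambda_0B_0=2\int dr\,w(r)\big[\chi'^2+(|r|-k_0^2)\chi^2\big]=\int dr\,w(r)\,(\chi^2)'',$$

where $w$ is the autocorrelation of $f^2$. The Fourier coefficients of $w$ are non-negative, and so is the Fourier transform of $\chi^2$. The last integral is therefore non-positive, and

$$\lambda(\beta)\le2k_0\tanh(k_0\beta/2).\tag{16}$$

The right-hand side is the result for an exponential damping with the long-time rate of the bare wire, $|u_1|/L_N^2$. It tends to $\kappa_2^2$ as $\beta\to\infty$. Decoupling thus gives only an upper bound on the decay rate, and we now show that the bound is not attained for distant rings.

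**The chain of distant rings: upper bound.–** Take $\beta=\infty$. Set $Y=(x_1+x_2)/2$, so that $|\nabla\psi|^2=2(\partial_r\psi)^2+\frac12(\partial_Y\psi)^2$. Write $\alpha_0={\rm Ai}(0)=0.355028$ and $\alpha_1=|{\rm Ai}'(0)|=0.258819$. Choose

$$\psi={\rm Ai}(|r|)\,\exp\big[-k\max(0,|Y|-|r|/2)\big].\tag{17}$$

We use ${\rm Ai}'^2+r{\rm Ai}^2=({\rm Ai}\,{\rm Ai}')'$. For $r>0$, the region $|Y|<r/2$ contributes $\alpha_0^2$ to $Q_0$. The region $|Y|>r/2$ contributes $2\alpha_0\alpha_1/k-\alpha_0^2+k\alpha_1^2$. Hence

$$Q_0=2\,(2\alpha_0\alpha_1/k+k\alpha_1^2),\qquad B_0=4\alpha_1^2 .$$

Optimizing over $k$ gives

$$\lambda(\infty)\le\sqrt{2\alpha_0/\alpha_1}<1.6564 .\tag{18}$$

**The chain of distant rings: lower bound.–** For any vector field $\mathbf v$, expanding $\int|\nabla\psi+\mathbf v\psi|^2\ge0$ gives an inequality of Barta type [14]:

$$\int|\nabla\psi|^2\ge\int({\rm div}\,\mathbf v-|\mathbf v|^2)\,\psi^2 .$$

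For $r>0$ let $q=r/(1+r)$ and $\boldsymbol\sigma=({\rm sgn}\,x_1,{\rm sgn}\,x_2)$. We choose

$$\mathbf v=\tfrac12\boldsymbol\sigma+p\,\mathbf e,\qquad\mathbf e=(1+\zeta,\,-1+\zeta),\qquad
\zeta=\begin{cases}2Y/(1+r)&\text{if }|Y|\le r/2,\\ q\,{\rm sgn}\,Y&\text{otherwise.}\end{cases}$$

The function $p$ depends on $r$ only and vanishes at $r=0$. The field is extended to $r<0$ by exchanging the particles.

The function $\zeta$ is continuous. In both regions,

$${\rm div}\,\mathbf e-\boldsymbol\sigma\cdot\mathbf e=-2q,\qquad\mathbf e\cdot\nabla r=2,\qquad|\mathbf e|^2\le2(1+q^2).$$

It follows that

$${\rm div}\,\mathbf v-|\mathbf v|^2+\tfrac r2\ge\delta(x_1)+\delta(x_2)+2P,$$

$$P=(1-q)^2\frac{dp}{dq}-qp-(1+q^2)p^2-\frac14+\frac{q}{4(1-q)} .$$

Take $p=\sum_{l=1}^7p_lq^l$ with

$$(p_1,\dots,p_7)=(0.250,\ 0.125,\ 0.105,\ 0.080,\ 0.063,\ 0.045,\ 0.025),$$

and write $p^2=\sum_ld_lq^l$. The Taylor coefficients of $P$ are $P_0=0$ and, for $l\ge1$,

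$$P_l=(l+1)p_{l+1}-2lp_l+(l-2)p_{l-1}-d_l-d_{l-2}+\tfrac14 .$$

Direct evaluation gives

$$10^3\,(P_1,\dots,P_7)=(0,\ 2.5,\ 2.5,\ 4.375,\ 1.25,\ 6.35,\ 3.7).$$

For $l\ge8$, the Cauchy-Schwarz bound $d_l\le\sum_ip_i^2<0.103$ gives $P_l>0$. Thus $P\ge0$ for $0\le q<1$, and $\int(|\nabla\psi|^2+\frac12|r|\psi^2)\ge B_0[\psi]$. Rescaling lengths by $4^{1/3}$ yields

$$\lambda(\infty)\ge4^{1/3}.\tag{19}$$

**The chain of distant rings: amplitude.–** The spectral expansion gives

$$\sum_j\frac{c_j}{\lambda_j}=\max_\psi\frac{B_0(G,\psi)^2}{B_0[G]\,Q_0[\psi]} .$$

On the two lines, the function (17) is proportional to $G$. The sum is therefore at least $1/1.6564$.

To bound $\lambda_2$, split the operator associated with $Q_0-\mu B_0$ as

$$\tfrac34\Big[-\Delta-\tfrac43\mu\big(\delta(x_1)+\delta(x_2)\big)\Big]+\Big[-\tfrac14\Delta+2|r|\Big].$$

The first term is at least $-\mu^2/3$ on functions orthogonal to its ground state. The second is at least $2^{1/3}|u_1|$. By the min-max principle, $\lambda_2\ge(3\cdot2^{1/3}|u_1|)^{1/2}>1.96$. Together with eq. (19),

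$$\frac1{1.6564}\le\frac{c_1}{4^{1/3}}+\frac{1-c_1}{1.96},$$

so $0.78<c_1\le1$. Combining eqs. (5), (9), (14), (18) and (19), we obtain for $L\ll L_N\ll b$ and large $n$

$$\boxed{\;\Delta g_n\simeq-C_\infty\frac{L^{1/2}L_N^{3/2}}{N_rb^2}\,e^{-\kappa_\infty|n|\sqrt{L/L_N}},\qquad1.259<\kappa_\infty<1.287,\quad0.78<C_\infty<1.07\;}\tag{20}$$

where $\kappa_\infty=\kappa(\infty)$ and $C_\infty=c_1\kappa_\infty^3/2$. The amplitude is obtained by taking $n\to\infty$, then $L/L_N\to0$, then $b/L_N\to\infty$.

The $T^{1/6}$ dependence of the exponent in eq. (2) is confirmed, but the value $\kappa_2$ is excluded. The factor $(n^2L/L_N)^{7/12}$ is absent, so the prefactor varies as $T^{-1/2}$ instead of $T^{-11/36}$. Converting a measured decay rate into $L_N$ with $\kappa_2$ overestimates $L_N$ by 21 to 28%.

**The chain with arbitrary spacing.–** By eqs. (15), (16) and (18), $\lambda(\beta)$ is bounded above by

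$$\Lambda(\beta)=\min\big\{2k_0\tanh(k_0\beta/2),\ 1.6564\big\}.$$

For a lower bound, split $Q_0$ into two halves, one for each particle, and freeze the other particle at $y$. This shows that $\lambda(\beta)\ge\mu$ whenever, for all $y$ and all functions $\psi$ of one variable,

$$\int(\psi'^2+|x|\psi^2)\ge\mu\sum_j\psi(j\beta-y)^2 .$$

The comb centred at the origin has positive Fourier coefficients. The replacement $\hat\psi\to|\hat\psi|$ then shows that it is enough to check $y=0$. By the one-dimensional Barta inequality, it suffices to find an odd, locally bounded function $v$ with

$$v'-v^2+|x|\ge\mu\sum_j\delta(x-j\beta).$$

Start from $v(0^+)=\mu/2$. Solve $v'=v^2-x$ between wells, with a jump $\mu$ at each well, up to a well at $x_0$. Between wells $v=-F'/F$ with $F''=xF$. The function $F$ is a combination of the series $1+x^3/6+x^6/180+\dots$ and $x+x^4/12+x^7/504+\dots$, and it stays positive in the three cases below.

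Beyond $x_0$, replace $x$ by its minimum $k^2=x_0$. For $\mu<2k\tanh(k\beta/2)$ the equation then has a bounded periodic solution, whose value just after each well is

$$v_+=\mu/2+\sqrt{\mu^2/4+k^2-\mu k\coth k\beta}.$$

Larger upward jumps are allowed, so the two pieces can be joined if $v(x_0^+)\le v_+$. One finds:

| $\beta$ | $\mu$ | $x_0$ | $v(x_0^+)$ | $v_+$ |
|---|---|---|---|---|
| 1 | 0.92 | 2 | 1.256 | 1.324 |
| 3/2 | 1.20 | 3/2 | 1.153 | 1.160 |
| 2 | 1.39 | 2 | 1.347 | 1.405 |

By (15), each row $(\beta_i,\mu_i)$ implies $\lambda(\beta)\ge\mu_i\min(1,\beta/\beta_i)$ for all $\beta$.

The function $\Lambda$ is non-decreasing and $\Lambda/\beta$ is non-increasing. The ratio of the best of the three bounds to $\Lambda$ is therefore smallest at $\beta\to0$, at one of the crossings $\beta=1.15$ and $\beta=1.727$, or at $\beta\to\infty$. Its values there are 0.903, 0.871, 0.847 and 0.839. Hence, for every spacing,

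$$\boxed{\;0.915\,\sqrt{\Lambda(\beta)}\le\kappa(\beta)\le\sqrt{\Lambda(\beta)}\;}\tag{21}$$

The elementary expression $0.957\sqrt{\Lambda(\beta)}$ thus gives $\kappa(\beta)$ to better than 5% throughout the crossover. Eqs. (12) and (20) are sharper at its two ends.

## 5 Conclusion

In the AAK model, the high AAS harmonics of a long periodic chain of rings decay as a pure exponential. The rate obeys the minimum principle (5) at every temperature. For small rings, attached and distant rings are the two ends of the single crossover (9). Decoupling winding from decoherence gives the correct rate at the first end, and overestimates it by 10 to 13% at the second.

We have enclosed $\kappa(\beta)$ between bounds but have not found it in closed form. Quantum noise and chains of finite length also remain to be treated. Eq. (9) could be tested on a single chain with $b\gg L$: when it is cooled through $L_N\sim b$, the logarithm of the ratio of successive high harmonics should cross over from $T^{1/6}$ to $T^{1/3}$.
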